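\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\cCFK}{\mathcal{C\!F\!K}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spin}{Spin}
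\DeclareMathOperator{\Ext}{Ext}

\title{Knot Floer homology and homotopy-ribbon concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a homotopy-ribbon concordance induces a split injection on the knot Floer complex whenever its incoming knot is alternating, or more generally has Khovanov homology of minimal rank. For an arbitrary incoming knot, the same holds if the concordance extends over a tunnel system, which is strictly weaker than being strongly homotopy-ribbon. As an application, an alternating knot with square-free determinant has the least genus in its concordance class.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset[0,1]\times S^3$ be a smooth concordance from $K_0$ to $K_1$, and let $X_0$, $X_1$ and $X_C$ be the three exteriors. One calls $C$ \emph{strongly homotopy-ribbon} if $X_C$ is built on $X_0$ from handles of index 1 and 2. One calls $C$ \emph{homotopy-ribbon} if
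\[
\pi_1(X_0)\to\pi_1(X_C)\ \text{ is injective}\qquad\text{and}\qquad \pi_1(X_1)\to\pi_1(X_C)\ \text{ is surjective.}
\]
By the work of Gordon \cite{Gordon}, ribbon concordances have the first property, and the first property implies the second.

Miller and Zemke \cite{MZ} proved that a strongly homotopy-ribbon concordance is injective on knot Floer homology. Their argument depends on the absence of 3-handles. In this paper we allow 3-handles, in two situations. The first is a condition on the incoming knot.

\begin{define}
A knot $K$ is \emph{thin} if its reduced Khovanov homology over $\bF_2$ has dimension $\det K$.
\end{define}

Alternating knots, and more generally quasi-alternating knots, are thin \cite{MO}. The second situation places no condition on the knot. Recall that a \emph{tunnel system} for $K_0$ is a set $t$ of disjoint arcs with ends on $K_0$, such that the complement of a regular neighborhood $N$ of $K_0\cup t$ is a handlebody.

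\begin{define}
The concordance $C$ \emph{carries} $t$ if the inclusion $N\subset\{0\}\times S^3$ extends to an embedding of $[0,1]\times N$ in $[0,1]\times S^3$ which meets $\{i\}\times S^3$ in $\{i\}\times N$ for $i=0,1$, and which sends $[0,1]\times K_0$ onto $C$.
\end{define}

We will see in Section~\ref{sec:hyp} that
\[
\{\text{strongly homotopy-ribbon concordances}\}\subsetneq\{\text{concordances carrying a tunnel system}\}.
\]

\subsection{Knot Floer homology and homotopy-ribbon concordances}

We work over $\bF_2$. A concordance, decorated by two arcs joining its ends, induces grading preserving maps
\[
\widehat F_C\colon\HFKh(K_0)\to\HFKh(K_1)\qquad\text{and}\qquad F_C\colon\CFK^\infty(K_0)\to\CFK^\infty(K_1),
\]
due to Juh\'asz and Marengon \cite{JM} and to Zemke \cite{ZemTQFT}. By a \emph{left inverse} of $F_C$ we mean a filtered, graded, $\bF_2[U,U^{-1}]$-equivariant left inverse up to filtered homotopy.

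Such an inverse was found by Zemke \cite{ZemRibbon} for ribbon concordances, and by Miller and Zemke \cite{MZ} for strongly homotopy-ribbon concordances. Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} and Guth \cite{Guth} proved versions in homology cobordisms, again without 3-handles. For homotopy-ribbon concordances, the known restrictions come from classical and twisted Alexander invariants \cite{FP,FKLNP}.

Write $\Sigma(\cdot)$ for the branched double cover. We prove the following:

\begin{thm}\label{thm:main}
Let $C$ be a concordance from $K_0$ to $K_1$. Suppose that one of the following holds:
\begin{enumerate}
\item\label{case:thin} $K_0$ is thin, and $C$ is homotopy-ribbon. More generally, $K_0$ is thin and $H_1(\Sigma(K_0);\Z)\to H_1(\Sigma(C);\Z)$ is injective.
\item\label{case:tunnel} $C$ carries a tunnel system for $K_0$.
\end{enumerate}
Then $F_C$ has a left inverse, and $\widehat F_C$ is injective.
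\end{thm}

Part \eqref{case:tunnel} contains the main theorem of \cite{MZ}. Part \eqref{case:thin} replaces its handle hypothesis, for thin knots, by a purely homological one.

As in \cite{ZemRibbon,MZ}, we study the double $D=\bar C\circ C$, where $\bar C$ is $C$ turned upside down. For part \eqref{case:thin} we make no attempt to simplify $D$. We show that $\Sigma(D)$ induces an isomorphism on $\HFh(\Sigma(K_0))$, and move this fact through two spectral sequences,
\[
\HFh(\Sigma(K_0))\ \Longleftarrow\ \Kh(K_0)\ \Longrightarrow\ \HFKh(K_0).
\]
The first is due to Ozsv\'ath and Szab\'o \cite{OSBranched}, and the second to Nahm \cite{NahmTriangle,NahmSS}. We do not assume that the second is functorial. In place of functoriality, we prove an inequality between the rank of a composition of Nahm's band maps and the rank of $\widehat F_D$. This uses the form of Nahm's construction as well as its conclusion, and we state what is needed in Section~\ref{sec:ss}.

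\begin{rem}
We have not been able to decide whether $F_C$ has a left inverse for every homotopy-ribbon concordance. The homological hypothesis in part \eqref{case:thin} is not enough without thinness: it holds for a concordance from the Kinoshita--Terasaka knot to the unknot. Nor is thinness enough on its own, since there are nontrivial alternating slice knots.
\end{rem}

Write $a_j(K)$ for the coefficients of the symmetrized Alexander polynomial.

\begin{cor}\label{cor:alex}
If there is a homotopy-ribbon concordance from a thin knot $K_0$ to $K_1$, then
\[
\dim\HFKh_i(K_0,j)\le\dim\HFKh_i(K_1,j)\qquad\text{for all }i,j.
\]
If $K_1$ is also thin, then $|a_j(K_0)|\le|a_j(K_1)|$ for all $j$.
\end{cor}

For many knots, the homological hypothesis holds for every concordance. Since $\HFKh$ detects the Seifert genus $g_3$ \cite{OSGenus}, we obtain:

\begin{cor}\label{cor:genus}
Let $K_0$ be a thin knot with square-free determinant. Then $F_C$ has a left inverse for every concordance $C$ starting at $K_0$. In particular, $g_3(K_0)\le g_3(K_1)$ for every knot $K_1$ which is smoothly concordant to $K_0$.
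\end{cor}

The closest earlier results on arbitrary concordances concern L-space knots in knot Floer homology \cite{ZemGradings}, torus knots in instanton homology \cite{DS}, and the knots $T_{2,n}$ \cite{ISST} and $T_{4,5}$ \cite{Lobb} in Khovanov homology. We take two ideas from Lobb's paper: comparing two spectral sequences along a self-concordance, and ordering the movie so that only the saddle maps need to be identified. The proof of part \eqref{case:tunnel} adapts the cut-and-paste arguments of \cite{ZemRibbon,MZ,DLVW}.

\section{Tunnel systems and branched covers}\label{sec:hyp}

Here we compare the hypotheses of Theorem~\ref{thm:main} with the two notions of homotopy-ribbon concordance.

\begin{lem}
A strongly homotopy-ribbon concordance carries every tunnel system for its incoming knot.
\end{lem}

\begin{proof}
The attaching spheres of the handles of $X_C$ have dimension at most one and lie in 3-manifolds. By general position they miss the arcs $t$. After shrinking $N$, we may then assume that no handle touches $N$, and the product structure gives the required embedding of $[0,1]\times N$.
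\end{proof}

The converse fails. The connected sum of $[0,1]\times K$ with a 2-knot carries every tunnel system. If the group of the 2-knot is not cyclic, this concordance is not even homotopy-ribbon.

We use two standard facts \cite{CG}. First, the branched double cover $W$ of a concordance is a $\Z/2$-homology cobordism, so $H_1(W)$, $H_2(W)$ and $H^2(W)$ are finite of odd order. Second, the kernel of $H_1(\partial W)\to H_1(W)$ is a metabolizer for the linking form. This kernel is Poincar\'e dual to the image of $H^2(W)\to H^2(\partial W)$, so that image has order $|H^2(\partial W)|^{1/2}$.

\begin{lem}\label{lem:H1}
If $C$ is homotopy-ribbon, or if $\det K_0$ is square-free, then $H_1(\Sigma(K_0))\to H_1(\Sigma(C))$ is injective.
\end{lem}

\begin{proof}
Put $W=\Sigma(C)$ and $Y_i=\Sigma(K_i)$. If $\pi_1(X_1)\to\pi_1(X_C)$ is onto, then so is $\pi_1(Y_1)\to\pi_1(W)$, and $H_1(W,Y_1)=0$. As $H_2(W,Y_1)$ is finite,
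\[
H_2(W,Y_0)\cong H^2(W,Y_1)\cong\Ext(H_1(W,Y_1),\Z)=0.
\]
This proves the first case. For any concordance, the linking form of $Y_0$ vanishes on the kernel $A$ of $H_1(Y_0)\to H_1(W)$. Hence $|A|^2$ divides $\det K_0$, which proves the second.
\end{proof}

\section{Two descriptions of the doubled concordance}

The spectral sequences see a concordance through its bands, while $\widehat F_D$ is most easily described by handles. We need both descriptions. In this section $D$ is any concordance from a knot $K$ to itself. We will only use these descriptions to compute ranks, so we allow isotopies which move the ends of $D$.

\begin{lem}\label{lem:movie}
After an isotopy, $D$ has the following movie, in which $K_-$ and $K_+$ are copies of $K$:
\begin{enumerate}
\item $a$ births, along disjoint disks $\Delta_i$ missing $K_-$, produce $L=K_-\cup\partial\Delta_1\cup\dots\cup\partial\Delta_a$.
\item $a$ merging bands turn $L$ into a knot $J$.
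\item $b$ splitting bands turn $J$ into $L'=K_+\cup\partial\Delta_1'\cup\dots\cup\partial\Delta_b'$, where the $\Delta_j'$ are disjoint disks missing $K_+$.
\item $b$ deaths, along the $\Delta'_j$, leave $K_+$.
\end{enumerate}
The $a+b$ bands are disjoint and respect the orientation. Some point $p$ away from the bands lies on both $K_-$ and $K_+$.
\end{lem}

\begin{proof}
This is the usual normal form \cite{KSS}. Choose an arc on $D$ joining its ends, and make $D$ vertical near this arc. This provides $p$. Keeping the vertical part fixed, move all minima below, and all maxima above, a single level containing the saddles. Since $\chi(D)=0$, there are $a+b$ saddles. Since $D$ is connected, some $a$ of the bands join the components of $L$ in the pattern of a tree, and we attach these first. The remaining $b$ bands raise the number of components from $1$ to $b+1$, so each of them splits.
\end{proof}

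Let $c_i$ be a curve in the interior of $\Delta_i$, parallel to the boundary. We take it so close to the boundary that the annulus between them meets the bands only along $\partial\Delta_i$. Define $c_j'\subset\Delta_j'$ in the same way. We may assume that the unlinks $c=\bigcup c_i$ and $c'=\bigcup c_j'$ are disjoint. They may link the bands, but $c$ bounds disks in the complement of $L$, and $c'$ bounds disks in the complement of $L'$. Let
\[
Y_-=S^3_0(c)\cong\#^aS^1\times S^2\qquad\text{and}\qquad Y_+=S^3_0(c')\cong\#^bS^1\times S^2.
\]

\begin{lem}\label{lem:handles}
The pair $([0,1]\times S^3,D)$ is obtained from a product on $(S^3,K)$ by attaching the following handles away from the knot:
\begin{enumerate}
\item $a$ 1-handles, which produce $(Y_-,J)$.
\item $a$ 2-handles along 0-framed meridians of $c$, which produce $(S^3,J)$.
\item $b$ 2-handles along the 0-framed link $c'$, which produce $(Y_+,J)$.
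\item $b$ 3-handles, which produce $(S^3,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the construction in \cite[Lemma~2.1]{MZ}, applied to both halves of $D$. We treat the lower half; the upper half is the same, upside down.

Consider the following movie. First attach 1-handles with dotted circles $c$. Next perform the births, along copies of the $\Delta_i$ whose interiors have been pushed off $c$. Then attach the merging bands. Finally attach 2-handles along small 0-framed meridians of $c$. The 2-handles miss the birth disks and the bands, so they can be lowered until they cancel the 1-handles. Hence this movie describes the lower half of $D$.

In $Y_-$, the curve $\partial\Delta_i$ bounds a second disk $\Delta_i^*$, made of the annulus reaching to $c_i$ and a meridian disk of the surgery torus. The birth disk and $\Delta_i^*$ together form a belt sphere of the $i$th 1-handle. Isotoping across the cocore, we may perform the birth along $\Delta_i^*$ instead. The interiors of the $\Delta_i^*$ miss the merging bands, which form a tree. The births therefore cancel these bands, and only the handles remain.
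\end{proof}

\section{Proof of the main theorem}

We use the TQFT of \cite{ZemTQFT}, in the notation of \cite{MZ}. It assigns to a doubly pointed knot a finitely generated, free, bigraded complex $\cCFK^-$ over $\bF_2[u,v]$, where $u$ and $v$ have bidegrees $(-2,0)$ and $(0,-2)$. Setting $u=v=0$ gives the complex computing $\HFKh$. Inverting $u$ and $v$ and restricting to Alexander grading zero gives $\CFK^\infty$.

Give $D=\bar C\circ C$ the doubled decoration, so that $F_D\simeq F_{\bar C}\circ F_C$. It suffices to show that $F_D$ is a homotopy equivalence of $\cCFK^-(K_0)$, for then $F_D^{-1}\circ F_{\bar C}$ is the required left inverse. By Nakayama's lemma, applied to the graded mapping cone of $F_D$, it is enough that $\widehat F_D$ be an isomorphism. The rank of $\widehat F_D$ depends neither on the decoration nor on how the ends are identified with $K_0$, since these choices change the map by automorphisms.

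We will need the following standard properties of $\HFh$ and $\HFKh$ \cite{OSTriangles,ZemTQFT}. Summing with $\#^nS^1\times S^2$ tensors either group with an exterior algebra on $n$ generators, on which $H_1(\#^nS^1\times S^2)$ acts by contraction. The image of the 1-handle map is a complement to the image of this action. The 3-handle map is injective on the subspace annihilated by the action. Finally, if a cobordism has $b_1=0$, then its map kills the image of the action on the incoming end, and has image annihilated by the action on the outgoing end.

\subsection{Two spectral sequences}\label{sec:ss}

All links in this subsection have a marked point $p$. Write $\Kh(L)$ for the reduced Khovanov homology of the mirror of $L$.

Write $\cN(L)$ for Nahm's reduced unoriented link Floer homology, denoted $\widetilde{\mathit{HFL}'}$ in \cite{NahmTriangle,NahmSS}. It is computed from the link Floer complex with one pair of basepoints on each component, by setting $u_q=v_q=X_q$ for the $q$th pair, and $X_q=0$ on the marked component. For a knot, $\cN=\HFKh$. Adding a split unmarked unknot replaces the complex by the cone of $X_q^2$ in a new variable $X_q$. This doubles the dimension of $\cN$, just as it doubles the dimensions of $\Kh$ and $\HFh(\Sigma(\cdot))$.

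Let $\cH$ stand for either $\HFh(\Sigma(\cdot))$ or $\cN$. In both theories, bands induce maps which fit into an unoriented skein exact triangle. In the first theory they are the 2-handle maps of the branched covers, summed over $\Spin^c$ structures. Iterating the triangle over the crossings of a diagram gives a cube-filtered complex which computes $\cH(L)$, and whose $E_1$ page is the Khovanov complex computing $\Kh(L)$. This is proved in \cite[Theorems~1.1 and~4.1]{OSBranched} and \cite[Theorem~1.2]{NahmSS}, respectively.

The construction has the following familiar consequence; compare \cite{BHL}. Take a diagram together with $n$ disjoint planar bands missing $p$. Give each band a direction, either attaching it or removing it. This gives a cube of diagrams $L_e$, $e\in\{0,1\}^n$, all with the same crossings.

\begin{lem}\label{lem:cube}
There are filtered complexes $C_e$, and filtered chain maps along the edges of the cube, such that:
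\begin{enumerate}
\item $H_*(C_e)=\cH(L_e)$, and the edge maps induce the band maps.
\item $E_2(C_e)=\Kh(L_e)$, graded by the number of 1-resolutions, and the edge maps induce the Khovanov saddle maps.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each band by a crossing whose 0- and 1-resolutions are its source and target. Iterate the triangle for the new diagram, resolving these $n$ crossings first. After $n$ steps we have a cube whose vertices compute $\cH(L_e)$ and whose edges are band maps. Each later step replaces every vertex by a mapping cone, by means of a map which respects the cube filtration already present and is a quasi-isomorphism at each vertex. Take $C_e$ to be the face of the final cube lying over $e$. This gives the first claim. The second holds because the $E_1$ page of the final cube is the Khovanov complex of the new diagram.
\end{proof}

Suppose that $K$ is thin, with determinant $d$. Euler characteristics show that $\HFh(\Sigma(K))$ and $\HFKh(K)$ have dimension at least $d$, and the spectral sequences show that they have dimension at most $d$. Thus $\Sigma(K)$ is an L-space, and $\dim\HFKh(K)=d$. Moreover, if $L$ is the split union of $K$ and an unlink, with $p\in K$, then both spectral sequences collapse for dimension reasons:
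\begin{equation}\label{eq:collapse}
\gr\cH(L)=\Kh(L).
\end{equation}
Consider a directed path in the cube of Lemma~\ref{lem:cube} between two such links. By \eqref{eq:collapse}, the associated graded map of the composite band map is the composite Khovanov map. No condition on the intermediate links is needed for this.

We also need the form of Nahm's band maps \cite[Section~2]{NahmSS}. The links in the cube are described on one Heegaard surface by fixed curves $\as$ and varying curves $\bs$. All the $\bs$ determine the same handlebody, which we take to be a neighborhood of a graph containing the link and the bands. There is one pair of basepoints on each component of the link. The other pairs are \emph{free}, meaning that the two points are joined by an arc which misses the curves.

Let $R$ be the polynomial ring on variables $X_q$, one for each pair, with the variable at $p$ set to zero. Over $R$, the complex of $(\as,\bs)$ is the usual link Floer complex with $u_q=v_q=X_q$, in which each free pair represents a small split unknot. Free pairs contribute only even powers. Hence the complex is defined over the subring $R_{\bs}$ in which each free variable $X_q$ is replaced by $X_q^2$, and $\cN$ is the homology over $R_{\bs}$. The complex over $R$ is a direct sum of copies of the complex over $R_{\bs}$, indexed by the square-free monomials in the free variables. A band map is induced by a composition
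\begin{equation}\label{eq:band}
\mathit{CF}_{R_{\bs}}(\as,\bs)\hookrightarrow\mathit{CF}_R(\as,\bs)\xrightarrow{\ f(\,\cdot\,\otimes\theta)\ }\mathit{CF}_R(\as,\bs')\twoheadrightarrow\mathit{CF}_{R_{\bs'}}(\as,\bs'),
\end{equation}
where $f$ counts holomorphic triangles, $\theta\in\mathit{CF}_R(\bs,\bs')$ is a cycle, and the last arrow projects onto one of the summands. We will not need to know which cycle or which summand is used.

\subsection{From the branched cover to Khovanov homology}

In this subsection $K=K_0$ is thin with determinant $d$, and $H_1(\Sigma(K))\to H_1(\Sigma(C))$ is injective.

\begin{lem}\label{lem:cover}
The map on $\HFh(\Sigma(K))$ induced by $\Sigma(D)$, summed over $\Spin^c$ structures, is an isomorphism.
\end{lem}

\begin{proof}
Put $Y=\Sigma(K)$, $W=\Sigma(C)$ and $Z=\Sigma(D)=W\cup\bar W$. The groups $H^2$ have odd order, so $c_1$ identifies $\Spin^c$ structures with cohomology classes. Let $\Lambda$ be the image of the restriction $H^2(Z)\to H^2(Y)\oplus H^2(Y)$. It has order $d$.

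The restriction $H^2(W)\to H^2(Y)$ is obtained by applying $\Ext(\cdot,\Z)$ to an injection of finite groups, so it is onto. Pulling classes back along the fold map $Z\to W$, we see that $\Lambda$ contains the diagonal. By counting, it equals the diagonal.

Since $Z$ is a rational homology cobordism between L-spaces, each $\Spin^c$ structure on $Z$ induces an isomorphism between the corresponding one-dimensional summands of $\HFh$ \cite[Section~9]{OSAbs}. Each element of $\Lambda$ has an odd number of preimages in $H^2(Z)$. The total map is therefore the identity.
\end{proof}

Put $D$ in the form of Lemma~\ref{lem:movie}, and choose $a+b$ auxiliary oriented bands, disjoint from each other, from $p$ and from the bands of $D$. The first $a$ join $K_-$ to the curves $\partial\Delta_i$ and miss the interiors of the $\Delta_i$. Attaching them to $L$ gives a knot $K_-^\circ$. The last $b$ join $K_+$ to the curves $\partial\Delta_j'$ and miss the interiors of the $\Delta_j'$. Attaching them to $L'$ gives a knot $K_+^\circ$. Both knots are isotopic to $K$.

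Choose a diagram in which all the bands are planar. We direct the last $b$ auxiliary bands by removal, and all other bands by attachment. The resulting cube contains directed paths
\[
K_-^\circ\longleftarrow L\longrightarrow J\longrightarrow L'\longleftarrow K_+^\circ.
\]

\begin{lem}\label{lem:Kh}
The composite saddle map $\Kh(L)\to\Kh(J)\to\Kh(L')$ has rank $d$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cube} with $\cH=\HFh(\Sigma(\cdot))$. The paths above give filtered maps
\[
\cH(K_-^\circ)\xleftarrow{\ \mu\ }\cH(L)\xrightarrow{\ G\ }\cH(L')\xleftarrow{\ \sigma\ }\cH(K_+^\circ).
\]
By \eqref{eq:collapse}, their associated graded maps are the Khovanov maps. We must show that $\gr G$ has rank $d$.

Each auxiliary band merges or splits off a trivial unknot. In its Khovanov skein triangle the three groups have dimensions $2r$, $r$ and $r$, for some $r$. By exactness, a merge is onto and a split is injective. Thus $\gr\mu$ is onto and $\gr\sigma$ is injective. It follows that $\mu$ is onto and its target has the quotient filtration. Likewise $\sigma$ is injective and its source has the subspace filtration.

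Let $P\subset\cH(L)$ be the image of the $H_1$ action, and let $Q\subset\cH(L')$ be the subspace annihilated by the $H_1$ action. Then $P$ has codimension $d$ and $Q$ has dimension $d$. The branched covers of the four band cobordisms above have $b_1=0$, since each is built from 2-handles on the branched cover of a knot. Hence $\mu$ and $G$ kill $P$, while $\sigma$ and $G$ take values in $Q$. Counting dimensions gives $\ker\mu=P$ and $\im\sigma=Q$. Therefore
\[
G=\sigma\circ g\circ\mu
\]
for a unique map $g\colon\cH(K_-^\circ)\to\cH(K_+^\circ)$, and $g$ is filtered by the previous paragraph.

Births and deaths lift to 1-handles and 3-handles of $\Sigma(D)$, so the isomorphism of Lemma~\ref{lem:cover} factors through $G$. Hence $g$ is bijective. The diagrams $K_-^\circ$ and $K_+^\circ$ represent the same knot, and have the same crossings with the same signs. So their Khovanov homologies have the same dimension in each cube grading, and corresponding filtration levels of $\cH(K_-^\circ)$ and $\cH(K_+^\circ)$ have the same dimension. The filtered bijection $g$ must then map each level onto the corresponding level. Thus $\gr g$ is bijective, and $\gr G=\gr\sigma\circ\gr g\circ\gr\mu$ has rank $d$.
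\end{proof}

\subsection{From band maps to the concordance map}

The next lemma holds for any self-concordance $D$ in the form of Lemma~\ref{lem:movie}. Let
\[
m\colon\cN(L)\to\cN(J)\qquad\text{and}\qquad s\colon\cN(J)\to\cN(L')
\]
be the composites of Nahm's maps for the merging and the splitting bands.

\begin{lem}\label{lem:compare}
$\rank(s\circ m)\le\rank\widehat F_D$.
\end{lem}

\begin{proof}
We complete the coefficient rings to power series rings. This does not affect the finite dimensional graded groups $\cN$ or the maps between them. It lets us use weakly admissible diagrams and sum all polygon counts over $\Spin^c$ structures.

The link $c\cup c'$ misses $L$ and the bands, so by general position it lies in the $\as$ handlebody. Stabilizing the diagram, and sliding or isotoping the $\as$ curves, does not change the maps which \eqref{eq:band} induces on homology. After such moves, we may assume that the components of $c\cup c'$ are cores of the $\as$ handlebody, dual to distinct $\as$ curves. Replace the curves dual to $c$ by 0-framed longitudes to get $\as_-$, and those dual to $c'$ to get $\as_+$. We keep the new curves away from the arcs joining the basepoint pairs, and wind them to achieve admissibility.

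If $(\as,\bs)$ represents a link $M\subset S^3$, then $(\as_\pm,\bs)$ represents $M\subset Y_\pm$. The usual triangle counts give 2-handle maps
\[
T_M^-\colon\cN(Y_-,M)\to\cN(S^3,M)\qquad\text{and}\qquad T_M^+\colon\cN(S^3,M)\to\cN(Y_+,M).
\]
Using $\as_\pm$ in place of $\as$ in \eqref{eq:band}, with the same cycles and projections, we also get maps
\[
m_-\colon\cN(Y_-,L)\to\cN(Y_-,J)\qquad\text{and}\qquad s_+\colon\cN(Y_+,J)\to\cN(Y_+,L').
\]

A triangle counted by $T_M^\pm$ has equal multiplicities at the two points of each free pair. So $T_M^\pm$ is defined over $R_{\bs}$, and commutes with the first and last arrows of \eqref{eq:band}. It commutes up to homotopy with the middle arrow by associativity of triangle counts, since one map changes only the $\as$ curves and the other only the $\bs$ curves. Applying this to one band at a time gives $m\circ T_L^-=T_J^-\circ m_-$ and $T_{L'}^+\circ s=s_+\circ T_J^+$. Hence
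\begin{equation}\label{eq:commute}
T_{L'}^+\circ(s\circ m)\circ T_L^-=s_+\circ(T_J^+\circ T_J^-)\circ m_-.
\end{equation}

Because $c$ bounds disks in the complement of $L$, the 2-handles defining $T_L^-$ cancel 1-handles attached away from $L$. So $T_L^-$ is onto over $R$, and hence over $R_{\bs}$, as $R$ is free over $R_{\bs}$. Similarly, the 2-handles defining $T_{L'}^+$ are cancelled by 3-handles attached away from $L'$, so $T_{L'}^+$ is injective. Equation \eqref{eq:commute} now gives
\[
\rank(s\circ m)\le\rank(T_J^+\circ T_J^-).
\]

For the knot $J$, every unmarked pair is free. Over $R_{\bs}$, such a pair is an ordinary free basepoint with its own variable $X_q^2$. Adding such basepoints changes neither the homology nor the 2-handle maps \cite{ZemGraph}. So $T_J^\pm$ are the 2-handle maps on $\HFKh$. By Lemma~\ref{lem:handles}, up to isomorphisms at the two ends,
\[
\widehat F_D=F_3\circ T_J^+\circ T_J^-\circ F_1,
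\]
where $F_1$ and $F_3$ are the 1-handle and 3-handle maps. Both 2-handle cobordisms are simply connected. Therefore $T_J^-$ kills a complement of $\im F_1$, and $T_J^+$ takes values in a subspace on which $F_3$ is injective. We conclude that $\rank\widehat F_D=\rank(T_J^+\circ T_J^-)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{case:thin}]
By Lemma~\ref{lem:H1}, it suffices to treat the homological hypothesis. Let $d=\det K_0$. Apply Lemma~\ref{lem:cube} with $\cH=\cN$ to the cube used in Lemma~\ref{lem:Kh}. By \eqref{eq:collapse}, the associated graded map of $s\circ m$ is the Khovanov map $\Kh(L)\to\Kh(L')$, which has rank $d$. The rank of a filtered map is at least the rank of its associated graded map. With Lemma~\ref{lem:compare}, this gives
\[
d\le\rank(s\circ m)\le\rank\widehat F_D\le\dim\HFKh(K_0)=d.
\]
Thus $\widehat F_D$ is an isomorphism, as required.
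\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{case:tunnel}]
Let $H$ be the handlebody complementary to $N$, and let $g$ be its genus. Doubling the embedding of $[0,1]\times N$, we may write the cobordism containing $D$ as
\[
([0,2]\times N)\cup B,\qquad\text{with}\quad D=[0,2]\times K_0.
\]
Here $\partial B$ is identified with the boundary $\#^gS^1\times S^2$ of $B_0=[0,2]\times H$. The doubled decoration is isotopic to the product decoration, since any twisting on $C$ is undone on $\bar C$. Thus replacing $B$ by $B_0$ turns $D$ into the identity cobordism. By excision $H_*(B,\{0\}\times H)=0$, so $B$ has the homology of $B_0$.

Add collars at both ends, so that $B$ lies in the interior. Join $B$ by a thickened arc to a small ball which meets $D$ in a disk crossing one dividing arc, and do the same for $B_0$. Each becomes a decorated cobordism from the empty set to a doubly pointed unknot in $\#^gS^1\times S^2$, with a unique $\Spin^c$ structure. The two have the same complement $O$. By the Mayer--Vietoris sequence, $H^2(O)\to H^2(\partial B)$ is injective, so only one $\Spin^c$ structure on $O$ is torsion on $\partial B$. By the composition law, $F_D$ and the identity are obtained by inserting $F_B(1)$ and $F_{B_0}(1)$, respectively, into the same map $F_O$.

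In the torsion $\Spin^c$ structure, the complex of the unknot in $\#^gS^1\times S^2$ is
\[
\bigl((\bF_2)_{(\frac12,\frac12)}\oplus(\bF_2)_{(-\frac12,-\frac12)}\bigr)^{\otimes g}\otimes\bF_2[u,v],
\]
with zero differential. Both $B$ and $B_0$ have Euler characteristic $1-g$ and $b_2=0$. By the grading formula \cite[Theorem~1.4]{ZemGradings}, the elements $F_B(1)$ and $F_{B_0}(1)$ lie in bigrading $(g/2,g/2)$, where the complex is one-dimensional. Neither element vanishes, because a concordance induces an isomorphism on homology once $u$ and $v$ are inverted \cite{ZemGradings}. Hence they are equal, and $F_D\simeq\id$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:alex} and~\ref{cor:genus}]
The map $\widehat F_C$ preserves both gradings, which gives the first claim of Corollary~\ref{cor:alex}. For a thin knot $K$,
\[
\det K\le\sum_j|a_j(K)|\le\dim\HFKh(K)=\det K,
\]
so $\dim\HFKh(K,j)=|a_j(K)|$ for every $j$. This gives the second claim. Corollary~\ref{cor:genus} follows from Lemma~\ref{lem:H1} and Theorem~\ref{thm:main}\eqref{case:thin}, since $g_3$ is the top Alexander grading in which $\HFKh$ is nonzero.
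\end{proof}

\begin{thebibliography}{DLVW22}

\bibitem[BHL19]{BHL} J. A. Baldwin, M. Hedden and A. Lobb, \emph{On the functoriality of Khovanov--Floer theories}, Adv. Math. \textbf{345} (2019).

\bibitem[CG86]{CG} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986.

\bibitem[DLVW22]{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. \textbf{408} (2022).

\bibitem[DS24]{DS} A. Daemi and C. Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[FKLNP]{FKLNP} S. Friedl, T. Kitayama, L. Lewark, M. Nagel and M. Powell, \emph{Homotopy ribbon concordance, Blanchfield pairings, and twisted Alexander polynomials}, arXiv:2007.15289.

\bibitem[FP]{FP} S. Friedl and M. Powell, \emph{Homotopy ribbon concordance and Alexander polynomials}, arXiv:1907.09031.

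\bibitem[Gor81]{Gordon} C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. \textbf{257} (1981).

\bibitem[Gut]{Guth} G. Guth, \emph{Ribbon homology cobordisms and link Floer homology}, arXiv:2111.09925.

\bibitem[ISST]{ISST} H. Imori, T. Sano, K. Sato and M. Taniguchi, \emph{Cobordism maps in singular instanton homology and Khovanov homology I, II}, arXiv:2505.12095 and arXiv:2510.09399.

\bibitem[JM16]{JM} A. Juh\'asz and M. Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. \textbf{20} (2016).

\bibitem[KSS82]{KSS} A. Kawauchi, T. Shibuya and S. Suzuki, \emph{Descriptions on surfaces in four-space, I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982).

\bibitem[Lob]{Lobb} A. Lobb, \emph{Khovanov concordance minima and the $(4,5)$ torus knot}, arXiv:2602.12692.

\bibitem[MO]{MO} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, arXiv:0708.3249.

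\bibitem[MZ]{MZ} M. Miller and I. Zemke, \emph{Knot Floer homology and strongly homotopy-ribbon concordances}, arXiv:1903.05772.

\bibitem[Nah1]{NahmTriangle} G. Nahm, \emph{An unoriented skein exact triangle in unoriented link Floer homology}, arXiv:2501.01047.

\bibitem[Nah2]{NahmSS} G. Nahm, \emph{Spectral sequences in unoriented link Floer homology}, arXiv:2505.01914.

\bibitem[OS03]{OSAbs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[OS04]{OSGenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

\bibitem[OS05]{OSBranched} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\bibitem[OS06]{OSTriangles} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

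\bibitem[Zem]{ZemGraph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem19a]{ZemRibbon} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. \textbf{190} (2019).

\bibitem[Zem19b]{ZemGradings} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019).

\bibitem[Zem19c]{ZemTQFT} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019).

\end{thebibliography}

\end{document}
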